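\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,cite,hyperref}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\wedge}
\newcommand{\Pin}{\Phi_\infty}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The charge of regular horizons in\\[0.3cm] non-compact throats}

\vspace{1cm}
{\bf Abstract}
\end{center}

\begin{quotation}
We study which D3 charges a regular horizon can carry in the Klebanov-Strassler throat. For a static black 3-brane without 5-brane dipole charge whose horizon is threaded by the RR 3-form flux, we prove that the charge is $Q=TS/2\Pin$, where the asymptotic D3 potential $\Pin$ is strictly positive. Such a horizon therefore never carries anti-brane charge. In Klebanov-Strassler this sign had been found only numerically, for highly symmetric solutions. Our proof uses no symmetry of the transverse space and no expansion in charge or temperature. For localised horizons, which the flux does not thread, we prove that anti-brane charge makes the boundary term of the earlier no-go theorems strictly positive at every temperature. Its non-vanishing was previously an assumption. We also give versions of both results at $T=0$, and an exact formula for the horizon charge of the known cascading black holes.
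\end{quotation}

\section{Introduction}

Anti-D3-branes at the tip of the Klebanov-Strassler (KS) throat \cite{KS} are the standard source of meta-stable supersymmetry breaking in string theory \cite{KPV,KKLT}. When they are smeared over the tip, their backreaction makes the 3-form flux density diverge. This was found at linear order in \cite{MSS,BGH} and non-linearly in \cite{BGKM}, and the singular solutions have now been constructed numerically \cite{Lust}. By Gubser's criterion \cite{Gubser}, the singularity would be acceptable if it could be hidden behind a horizon. One is thus led to ask whether a regular black brane in the throat can have negative D3 charge.

For horizons with $SU(2)\times SU(2)$ symmetry, numerical work has produced only positive charges \cite{ABK,BBD,Buchel}. Analytic proofs of this sign exist for branes of codimension three \cite{BBDV} and for the Klebanov-Tseytlin (KT) Ansatz \cite{KT,BDJVV}. In both cases the problem reduces to a single ordinary differential equation. For KS, Bl{\aa}b\"ack, Danielsson, Junghans, Van Riet and Vargas \cite{BDJVV}, building on \cite{GJZ}, gave a conditional no-go theorem. It assumes that a certain boundary term $c$ is non-zero and that two contributions to the flux density do not cancel.

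The second assumption can fail. Hartnett found regular localised black anti-branes in a toy background, to first order in the flux \cite{Hartnett}. The mechanism was identified in \cite{CDVV,CDG}, and the blackfold approach gives evidence for polarised black anti-branes in KS itself \cite{ANNOV}. For symmetrically smeared branes, Smarr relations were used to argue that a regular horizon has no anti-brane as its extremal limit \cite{CDG,BGRV}.

Three questions are left open by this work: 1) whether a horizon that covers the tip can have negative charge, on any branch of solutions, 2) whether the answer changes when the horizon has no symmetry, and 3) whether $c$ is really non-zero for localised anti-branes at finite temperature or large charge. We answer all three for connected horizons without 5-brane dipole charge and without sources in the UV. Call a horizon \emph{threaded} if $F_3$ has non-zero flux through one of its 3-cycles. We prove the following.
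\begin{itemize}
\item A regular threaded horizon has positive charge density at every point, and total charge $Q=TS/2\Pin$. The warp factor and the 4-form potential are fixed algebraically by the dilaton and the blackening factor.
\item A regular horizon that is not threaded and has negative Page charge has $c>0$.
\item At $T=0$, anti-D3-branes spread over the tip with any positive density have singular flux. Point-like ones have singular flux or $c>0$, whatever their number.
\end{itemize}

Our main tool is a transformation of the type introduced by Harrison \cite{Harrison}. Maldacena and Martelli used such a U-duality to generate the baryonic branch of KS from wrapped 5-branes \cite{MM}, and it was applied to non-extremal solutions in \cite{CNP}. We apply it in reverse to an unknown solution, and use a maximum principle to show that the result is regular. In the new variables the divergence identity of \cite{GJZ,BDJVV}, extended to include the axion, has a positive bulk term and no contribution from infinity. The general strategy of combining hidden symmetries with divergence identities is familiar from black hole uniqueness theorems \cite{BMG}.

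Section \ref{sec:kt} fixes the notation and derives the charge formula in the simple case of KT. Section \ref{sec:review} recalls the existing no-go, and section \ref{sec:nogo} contains the general proofs. Section \ref{sec:disc} discusses their scope. Appendix \ref{app:trace} relates the horizon charge to the trace anomaly, and appendix \ref{app:conv} contains the algebra.

\section{The horizon charge in Klebanov-Tseytlin}
\label{sec:kt}

We first state the equations in the generality needed later. The Einstein frame Ansatz is
\begin{equation}\label{ansatz}
\d s^2_{10}=\e^{2A}\left(-\e^{2f}\d t^2+\d\vec x^{\,2}\right)+\d s_6^2\,,\qquad C_4=\alpha\,\d t\w\d^3x+\text{internal part}\,.
\end{equation}
All functions, and the closed forms $H_3$ and $F_3$, live on the transverse space $\Sigma$. Its metric $g$ is arbitrary and has Hodge star $\star$. We define
\begin{equation}
W=\e^{4A+f}\,,\qquad \Phi_\pm=W\pm\alpha\,,\qquad F_5=W^{-1}\star\d\alpha\,,
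\end{equation}
so that $F_5$ is the internal part of the 5-form and $\Phi_-$ is the potential felt by a probe D3-brane. The axio-dilaton is described by the S-dual variables
\begin{equation}
\e^{\psi}=\e^{-\phi}+\e^{\phi}C_0^2\,,\qquad \chi=\e^{\phi-\psi}C_0\,,\qquad \hat H_3=H_3-\chi F_3\,.
\end{equation}
For $C_0=0$ these are simply $\psi=-\phi$, $\chi=0$, $\hat H_3=H_3$. Finally, let
\begin{align}
\mathcal U&=\tfrac12\big(\e^{\psi}\hat H_3\w\star\hat H_3+\e^{-\psi}F_3\w\star F_3\big)\,,\\
X_3&=W\e^{\psi}\star\hat H_3-\alpha F_3\,,\qquad Y_3=\chi X_3-W\e^{-\psi}\star F_3-\alpha\hat H_3\,.\label{XY}
\end{align}
The type IIB equations then imply (see appendix \ref{app:conv})
\begin{align}
\d F_5&=H_3\w F_3\,, & \d\star\d W&=\d\alpha\w F_5+W\mathcal U\,,\label{eom1}\\
\d X_3&=\d Y_3=0\,, & \d\big(W\e^{2\psi}\star\d\chi\big)&=-W\e^{\psi}F_3\w\star\hat H_3\,.\label{eom2}
\end{align}

The flux $F_3$ has $M\neq0$ units on the A-cycle $S^3$. A constant shift of $\alpha$ changes $X_3$ by a multiple of $F_3$. As in \cite{BDJVV,CDVV}, we fix this freedom by requiring that $X_3$ has no period on the A-cycle. The value of $\alpha$ at the horizon is called $\alpha_0$. In units $2\kappa_{10}^2=1$, the Maxwell charge and the entropy density $S$ are given by the horizon integrals
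\begin{equation}\label{QS}
Q=\oint F_5\,,\qquad \tfrac12TS=\oint\star\,\d W\,.
\end{equation}
The second one follows from $\e^{A+f}=2\pi Ts+O(s^2)$, where $s$ is the distance to the horizon. In these conventions the KS background has $\Phi_-=X_3=Y_3=0$ and positive charge.

Now specialise to KT, where $C_0=0$ and all functions depend only on the radius. Here $\star H_3$ is proportional to $F_3$, so $X_3=0$ and $W\e^{-\phi}\star H_3=\alpha F_3$. A finite $H_3$ at the horizon requires $\alpha_0=0$. From \eqref{eom1} we get
\begin{equation}
\d\left[(W^2+\alpha^2)F_5-2\alpha\star\d W\right]=(W^2+\alpha^2)H_3\w F_3-2\alpha W\mathcal U=0\,.
\end{equation}
The radial current in brackets vanishes at the horizon, hence everywhere. This says that $(W^2-\alpha^2)/\alpha$ is constant wherever $\alpha\neq0$. Since $\alpha>0$ in the UV, we have there
\begin{equation}\label{weyl}
W^2=\alpha^2+2\Pin\alpha\,,\qquad \Pin=\lim_{r\to\infty}\Phi_-\,.
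\end{equation}
This relation prevents $\alpha$ from vanishing while $W>0$, so it holds down to the horizon. There $\alpha\to0^+$, which gives $\Pin\geq0$, and $\Pin=0$ would make $F_5$ diverge. Differentiating \eqref{weyl} yields
\begin{equation}\label{F5rigid}
F_5=\frac{\star\,\d W}{\alpha+\Pin}\,,
\end{equation}
and therefore $Q=TS/2\Pin>0$.

The sign agrees with \cite{BDJVV}. The derivation used $X_3=0$ and radial symmetry. In KS the first is not implied by the Ansatz, and for a general horizon we have neither.

\section{A review of the existing no-go}
\label{sec:review}

For $C_0=0$ and $H_3=\d B_2$, the observation of \cite{GJZ,BDJVV} is that the form
\begin{equation}
\mathcal B=\star\,\d W-W\star\d\phi-\alpha F_5-B_2\w X_3
\end{equation}
is closed. Its integral over the horizon is a multiple of $TS$ plus
\begin{equation}\label{cold}
c=-\oint\left(\alpha F_5+B_2\w X_3\right).
\end{equation}
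At $T=0$ and to first order in the number of anti-branes, the UV integral of $\mathcal B$ was shown in \cite{BDJVV} to equal the ADM mass, so that $c>0$. At finite temperature, $c$ was assumed to be an analytic function of $T$ that continues this value. If $c\neq0$, then $\alpha$ and $X_3$ cannot both vanish at the horizon. The density
\begin{equation}
\e^{-\phi}|H_3|^2=\e^{\phi}W^{-2}\,|\alpha F_3+X_3|^2
\end{equation}
then diverges, unless $X_3$ cancels $\alpha_0F_3$ there.

Regular localised horizons achieve exactly this cancellation \cite{Hartnett,CDVV}. For symmetric smearing it is impossible, and regularity gives $\alpha_0=c=0$ \cite{CDG}. That alone does not exclude negative charge, because nothing in the argument ties $c$ to the sign of $Q$ away from the extremal probe limit. We now supply this missing relation.

\section{The improved no-go theorem}
\label{sec:nogo}

\subsection{The master equation}
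\label{sec:master}

Let $\tilde g=W^{1/2}g$ be the unwarped metric. Its Hodge star is $W\star$ on 1-forms and $\star$ on 3-forms. We write $O_*(r^{-a})$ for a quantity whose $\tilde g$-norm is $O(r^{-a+\epsilon})$ for all $\epsilon>0$, which allows for logarithms. Our global assumptions are the following.
\begin{enumerate}
\item $\Sigma$ is the deformed conifold with a compact set removed, and is connected. The form $F_3$ extends to a closed form on the deformed conifold, i.e., there is no D5 dipole charge.
\item At large radius $r$, the metric $\tilde g$ is bounded above and below by constant multiples of the conifold metric, $f\to0$, and
\begin{equation}\label{falloff}
H_3,\ F_3,\ X_3,\ Y_3=O_*(r^{-3})\,,\qquad W^{-1},\ \Phi_--\Pin,\ \phi-\phi_\infty,\ C_0=O_*(r^{-4})\,,
\end{equation}
for some constants $\Pin$ and $\phi_\infty$. The gradients of the last four functions are $O_*(r^{-5})$.
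\item As in the KS Ansatz, $H_3$ and $Y_3$ have no period on the A-cycle at large $r$.
\end{enumerate}
Assumption 2 is our definition of KS asymptotics without sources. Non-normalisable modes such as gaugino masses would appear as growing terms in $\Phi_-$ or in $r^3|X_3|$, $r^3|Y_3|$ \cite{BDKKM}. Without them, the Laplace equations for $\Phi_-$, $\phi$ and $C_0$ have sources of order $r^{-6}$, which accounts for the rate $r^{-4}$. We assume nothing about the sign of $\Pin$ or of the mass.

\paragraph{The inner boundary.} Let $\mathcal S_s$ be connected surfaces that foliate a neighbourhood of the horizon, or of the branes, and shrink onto it as $s\to0$. We identify them with one closed manifold $\mathcal S$, oriented by the normal that points to the UV. We call the inner boundary \emph{regular} if, uniformly as $s\to0$,
\begin{itemize}
\item[(a)] $W\to0$ and $\alpha\to\alpha_0$, a constant, while $\psi$ and $\chi$ stay bounded;
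\item[(b)] $\Phi_->-\alpha_0$ for small $s>0$;
\item[(c)] the pull-backs to $\mathcal S$ of $H_3$, $F_3$, $F_5$ and $\star\,\d W$ stay bounded, and those of $X_3+\alpha_0F_3$, $Y_3+\alpha_0H_3$ and $W\star\d\chi$ tend to zero.
\end{itemize}
These properties will be derived from finite flux densities in sections \ref{sec:zero} and \ref{sec:finite}. We will repeatedly use a standard fact from Hodge theory: an exact form on a closed manifold has a primitive whose $L^2$ norm is at most a constant times its own.

The periods of $X_3+\alpha_0F_3$ and $Y_3+\alpha_0H_3$ on $\mathcal S_s$ do not depend on $s$, so by (c) they vanish. Thus $X_3+\alpha_0F_3$ is exact near the inner boundary and extends to a closed form on the deformed conifold. The third cohomology of that space is measured by the A-period, so the extension is cohomologous to $\alpha_0F_3$. It follows that
\begin{equation}\label{top}
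X_3=\d\omega_2\ \text{ on }\Sigma\,,\qquad \alpha_0F_3\ \text{ is exact on }\mathcal S_s\,.
\end{equation}
In particular, $\alpha_0=0$ if $\mathcal S$ is threaded. This is the topological form of the regularity argument in \cite{CDVV,CDG}.

\paragraph{A maximum principle.} Equations \eqref{eom1} combine into the finite temperature version of a well-known identity \cite{GKP},
\begin{equation}
\d\left(W\star\d\Phi_-\right)=\d\Phi_-\w\star\d\Phi_-+W^2\left(\mathcal U-H_3\w F_3\right)\geq0\,.
\end{equation}
By (b), $\Phi_-$ is not constant and does not reach its supremum at the inner boundary. The strong maximum principle then gives
\begin{equation}\label{max}
\Phi_-<\Pin\ \text{ on }\Sigma\,,\qquad -\alpha_0<\Pin\,.
\end{equation}
Hence $\Pin>0$ whenever $\alpha_0\leq0$. This is the only case we need, and we take $\Pin>0$ for the rest of this subsection.

\paragraph{The transformation.} For a constant $k$, define
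\begin{equation}\label{harrison}
W'\pm\alpha'=\frac{\Phi_\pm}{1\pm k\Phi_\pm}\,,\quad H_3'=H_3-kY_3\,,\quad F_3'=F_3-kX_3\,,\quad F_5'=\frac{W}{W'^2}\star\d\alpha'\,,
\end{equation}
and $\hat H_3'=H_3'-\chi F_3'$. Primes never denote derivatives in this paper. With $a=1+k\alpha$, we show in appendix \ref{app:conv} that
\begin{align}
F_5'&=(a^2+k^2W^2)F_5-2ka\star\d W\,, & \d F_5'&=H_3'\w F_3'\,,\label{cov1}\\
X_3&=W'\e^{\psi}\star\hat H_3'-\alpha'F_3'\,, & W'F_3'\w\star\hat H_3'&=WF_3\w\star\hat H_3\,.\label{cov2}
\end{align}
We choose
\begin{equation}
k=\frac1{2\Pin}\,.
\end{equation}
By \eqref{max}, $1+k\Phi_+>1-k\Phi_->\frac12$. So the primed fields are smooth on all of $\Sigma$, and $W'>0$. At infinity both $W'+\alpha'$ and $W'-\alpha'$ tend to $2\Pin$. More precisely, \eqref{falloff} gives
\begin{equation}\label{falloffp}
W'\to2\Pin\,,\qquad\alpha'=O_*(r^{-4})\,,\qquad\d\alpha'=O_*(r^{-5})\,,\qquad H_3',\ F_3'=O_*(r^{-3})\,.
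\end{equation}

Now consider the 5-form
\begin{equation}
\mathcal K=\alpha'F_5'+\chi W\e^{2\psi}\star\d\chi-H_3'\w\omega_2\,.
\end{equation}
By \eqref{eom2}, \eqref{cov1} and \eqref{cov2}, the derivatives of its three terms are
\begin{gather*}
\d\alpha'\w F_5'+\alpha'H_3'\w F_3'\,,\qquad W\e^{2\psi}\d\chi\w\star\d\chi-\chi W'\e^{\psi}F_3'\w\star\hat H_3'\,,\\
H_3'\w X_3=W'\e^{\psi}(\hat H_3'+\chi F_3')\w\star\hat H_3'-\alpha'H_3'\w F_3'\,.
\end{gather*}
The indefinite terms cancel in the sum, leaving
\begin{equation}\label{P}
\d\mathcal K=\mathcal P\equiv\frac{W}{W'^2}\,\d\alpha'\w\star\d\alpha'+W\e^{2\psi}\d\chi\w\star\d\chi+W'\e^{\psi}\hat H_3'\w\star\hat H_3'\ \geq0\,.
\end{equation}

\paragraph{The term at infinity.} Let $J(r)$ be the integral of $\mathcal K$ over the $T^{1,1}$ at radius $r$, and let $\|\cdot\|$ be the $L^2$ norm there with respect to $\tilde g$. By \eqref{P}, $J$ is non-decreasing and $\|\hat H_3'\|^2\leq C\,\partial_rJ$, where $C$ denotes constants independent of $r$. Since $\mathcal P=O_*(r^{-6})$, $J$ grows more slowly than any power of $r$.

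By assumption 3, $H_3'$ is exact on this $T^{1,1}$. It therefore has a primitive with $\|b_2\|\leq Cr\|H_3'\|$, where the factor $r$ comes from scaling. Thus
\begin{equation}
\Big|\oint H_3'\w\omega_2\Big|=\Big|\oint b_2\w X_3\Big|\leq Cr\,\|H_3'\|\,\|X_3\|\,.
\end{equation}
By \eqref{cov2} and \eqref{falloffp}, both $|H_3'|$ and $|X_3|$ are at most $C|\hat H_3'|+O_*(r^{-7})$. The first two terms of $\mathcal K$ contribute $O_*(r^{-4})$ to $J$. Altogether,
\begin{equation}
|J|\leq Cr\,\partial_rJ+O_*(r^{-4})\,.
\end{equation}
If the limit of $J$ were positive or infinite, we would eventually have $J\leq2Cr\,\partial_rJ$, and $J$ would grow like a power. If the limit were negative, $r\,\partial_rJ$ would be bounded away from zero and $J$ would diverge. Hence $J\to0$, and
\begin{equation}\label{stokes}
-\oint_{\mathcal S_s}\mathcal K=\int_{\text{outside }\mathcal S_s}\mathcal P\,.
\end{equation}

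\paragraph{The inner term.} Let $s\to0$. Then $\alpha'\to\alpha_0/(1+k\alpha_0)$, so \eqref{cov1} gives
\begin{equation}
\oint\alpha'F_5'=(1+k\alpha_0)\oint\alpha F_5-2k\alpha_0\oint\star\,\d W+o(1)\,.
\end{equation}
The axion term vanishes by (c). In the last term of $\mathcal K$, write $H_3'=(1+k\alpha_0)H_3-k(Y_3+\alpha_0H_3)$. On $\mathcal S_s$ we have $Y_3+\alpha_0H_3=\d\nu_2$ with $\nu_2\to0$ in $L^2$. Its contribution is proportional to $\oint\nu_2\w X_3\to0$. Using \eqref{QS}, we arrive at the master equation
\begin{equation}\label{master}
\boxed{\ (2\Pin+\alpha_0)\,c+\alpha_0\,TS=2\Pin\int_\Sigma\mathcal P\ \geq0\ }
\end{equation}
with $c=-\lim\oint(\alpha F_5-H_3\w\omega_2)$. This is \eqref{cold} in the form of \cite{CDVV}, which remains meaningful in the presence of NS5 dipole charge.

If there is no NS5 charge, i.e., $H_3=\d B_2$ on $\Sigma$, then
\begin{equation}\label{cpage}
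c=-\alpha_0\,Q_{\rm P}\,,\qquad Q_{\rm P}=\oint\left(F_5-B_2\w F_3\right),
\end{equation}
where $Q_{\rm P}$ is the Page charge. Indeed, the remaining term $\oint B_2\w(X_3+\alpha_0F_3)$ tends to zero, because the second factor is exact and $B_2$ may be replaced by a primitive that is bounded in $L^2$.

\paragraph{The case of equality.} If $\mathcal P=0$, then $\alpha'$ and $\chi$ are constant, hence zero, and $H_3'=0$. By \eqref{cov2}, also $X_3=0$. The equation $\alpha'=0$ reads $\alpha=k(W^2-\alpha^2)$. Thus
\begin{equation}\label{rigid}
\mathcal P=0\quad\Longrightarrow\quad C_0=0\,,\quad X_3=0\,,\quad H_3=kY_3\,,\quad W^2=\alpha(\alpha+2\Pin)\,,\quad\alpha>0\,.
\end{equation}
The last inequality holds because $\alpha>-\Pin$ by \eqref{max}.

\subsection{The no-go theorem at $T=0$}
\label{sec:zero}

Let $f=0$, and let the anti-branes occupy either a point or an embedded 3-sphere homologous to the A-cycle. In both cases $H^3(\Sigma)$ is measured by the A-period, so $H_3$, $X_3$ and $Y_3$ are exact. As in \cite{BDJVV}, we assume the standard near-brane behaviour. Precisely, $\tilde g$ is comparable to a smooth metric, $s$ is the distance to the branes in that metric, and
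\begin{equation}\label{near}
C^{-1}s^n\leq W\leq Cs^n\,,\qquad\alpha-\alpha_0=-W\,(1+o(1))\,,\qquad\d W,\ \d\alpha=O(W/s)\,,
\end{equation}
with $n=4$ for the point and $n=1$ for the sphere. The fields $\phi$ and $C_0$ are bounded, with gradients $O(1/s)$. All norms here refer to $\tilde g$. The coefficient of $s^n$ may vary along the sphere, so the smearing need not be uniform.

Properties (a) and (b) follow from \eqref{near}. Suppose that the physical 3-form densities are bounded. In the metric $\tilde g$ this means, using \eqref{XY},
\begin{equation}\label{nearflux}
H_3,\ F_3=O(s^{-3n/4})\,,\qquad X_3+\alpha_0F_3,\ Y_3+\alpha_0H_3=O(s^{n/4})\,.
\end{equation}

Consider first the sphere. Pushing the A-cycle onto the branes shows that $X_3+\alpha_0F_3$ has no period, so $\alpha_0=0$. Then \eqref{max} and \eqref{stokes} hold, since they use only (a), (b) and the exactness of $X_3$. On $\mathcal S_s$ the form $F_5'$ has bounded pull-back and $\alpha'\to0$, while the axion term is $O(s)$. Since $s^{-3/4}$ is integrable, radial integration gives $H_3'$ a primitive $B_2'$ with bounded pull-back. Hence $\oint H_3'\w\omega_2=-\oint B_2'\w X_3=O(s^{1/4})$. So $\mathcal P=0$, and \eqref{rigid} gives $\alpha>0$, in contradiction with \eqref{near}. We conclude that \emph{anti-D3-branes spread over the A-cycle have unbounded 3-form flux density, for any number of branes and any positive density profile.} For the symmetric profile this is the result of \cite{BGKM}.

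Consider next the point, with $Q_{\rm P}<0$. Pulling back a $q$-form to the unit $S^5$ gains a factor $s^q$. So \eqref{near} and \eqref{nearflux} imply (c), with $\oint\star\,\d W\to0$. If $\alpha_0\leq0$, then \eqref{master} and \eqref{cpage} give
\begin{equation}
(2\Pin+\alpha_0)\,\alpha_0\,|Q_{\rm P}|=2\Pin\int_\Sigma\mathcal P\,.
\end{equation}
The first factor is positive by \eqref{max}. Hence $\alpha_0=0$ and $\mathcal P=0$, which leads to the same contradiction. Thus \emph{point-like anti-D3-branes either have unbounded flux density, or have $\alpha_0>0$ and $c>0$.} In the second case $X_3$ must cancel $\alpha_0F_3$ at the branes. This is the conclusion of \cite{BDJVV}, now obtained without the linearised solution and for any number of branes.

\subsection{The no-go theorem at $T\neq0$}
\label{sec:finite}

In addition to assumptions 1--3, we now require the following.
\begin{enumerate}
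\setcounter{enumi}{3}
\item The horizon is connected. The fields $g$, $A$, $\e^f$, $\phi$ and $C_0$ are smooth up to it, and $\e^{A+f}=2\pi Ts+O(s^2)$, where $s$ is the distance in the metric $g$.
\item The densities of $H_3$, $F_3$ and $F_5$ are bounded near the horizon.
\item There is no NS5 dipole charge.
\end{enumerate}
The fields may vary along the horizon. Both kinds of dipole charge are automatically absent for an $S^2\times S^3$ horizon bounding a tubular neighbourhood of the tip, and for an $S^5$ horizon.

A bounded $F_5$ means $\d\alpha=O(s)$, so $\alpha=\alpha_0+O(s^2)$. Since $W$ grows linearly in $s$, (a) and (b) hold. By \eqref{XY}, $X_3+\alpha_0F_3$ and $Y_3+\alpha_0H_3$ are $O(s)$, so (c) holds as well.

\paragraph{Threaded horizons.} Here $\alpha_0=0$ by \eqref{top}. Therefore $\Pin>0$ by \eqref{max}, and $c=0$ by \eqref{cpage}. The master equation forces $\mathcal P=0$. Then \eqref{rigid} shows that the KT relations \eqref{weyl} and \eqref{F5rigid} hold on all of $\Sigma$. At the horizon, $F_5=\star\,\d W/\Pin$. We have proved that \emph{on every threaded horizon obeying assumptions 1--6, the charge density is a positive constant times the entropy density}, and
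\begin{equation}\label{main}
\boxed{\ Q=\frac{TS}{2\Pin}>0\ }
\end{equation}
Equivalently, a threaded horizon with $Q\leq0$ that obeys the other assumptions has a divergent flux density, whatever its shape and temperature.

We can integrate one more equation. With $C_0=X_3=0$, the dilaton equation \eqref{dil} becomes
\begin{equation}
\d(W\star\d\phi)=W\mathcal U-\alpha H_3\w F_3=\d(\star\,\d W-\alpha F_5)=\d\Big(W\star\d\log\frac{W}{\alpha+2\Pin}\Big),
\end{equation}
where the last step uses \eqref{weyl}. Since $\d(W\star\d f)=0$, the function $\zeta=4A-\phi+\phi_\infty-\log(\alpha+2\Pin)$ obeys $\d(W\star\d\zeta)=0$. It tends to zero at infinity and has bounded gradient at the horizon. Multiply the equation by $\max(\pm\zeta-\epsilon,0)$ and integrate. No boundary terms arise, so $|\zeta|\leq\epsilon$ for every $\epsilon>0$. With $\delta\phi=\phi-\phi_\infty$, we obtain
\begin{equation}\label{closed}
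\e^{4A}=\frac{2\Pin\,\e^{\delta\phi}}{1-\e^{2f+2\delta\phi}}\,,\qquad\alpha=\e^{f+\delta\phi}\,W\,,\qquad\star H_3=\e^{\phi+f+\delta\phi}F_3\,.
\end{equation}
Solutions of this kind can be generated from a seed with $F_3$ flux alone \cite{MM,CNP}. Our result is the converse: under assumptions 1--6, there are no other threaded black branes.

As a check, for constant dilaton \eqref{closed} is the near-horizon black D3-brane, $\e^{4A}\propto1/(1-\e^{2f})$. For $f=0$ it is the known relation between warp factor and dilaton on the baryonic branch \cite{DKS,MM}.

\paragraph{Localised horizons.} Now let $F_3$ be exact on the horizon, and let $Q_{\rm P}\leq0$. Suppose that $\alpha_0\leq0$. The master equation reads
\begin{equation}
\alpha_0\left[\,TS+(2\Pin+\alpha_0)\,|Q_{\rm P}|\,\right]=2\Pin\int_\Sigma\mathcal P\,,
\end{equation}
and the bracket is positive by \eqref{max}. So $\alpha_0=0$ and $\mathcal P=0$, and \eqref{main} follows as before. Moreover, $H_3=kY_3$ vanishes at the horizon. Since $F_3$ is exact there, $\oint B_2\w F_3=0$. This gives $Q_{\rm P}=Q>0$, a contradiction. Hence $\alpha_0>0$, and in particular
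\begin{equation}\label{loc}
\boxed{\ Q_{\rm P}<0\quad\Longrightarrow\quad c=\alpha_0\,|Q_{\rm P}|>0\ }
\end{equation}
at every temperature. The boundary term of \cite{BDJVV} therefore cannot vanish on such a horizon, either at an isolated temperature or beyond a phase transition.

\subsection{The no-go theorem for $p\neq3$}

Equation \eqref{main} extends to the D$p$-brane Ansatz of \cite{BDJVV} with flat worldvolume, fluxes $H_3$, $F_{6-p}$, $F_{8-p}$ and $p\leq5$. Set $\chi=0$ and
\begin{equation}
W=\e^{(p+1)A+f+\frac{p-3}4\phi}\,,\qquad\tilde g=\e^{\frac{2}{7-p}[(p+1)A+f]}\,g\,,\qquad L=\e^{-\frac{p+1}4\phi}\star\quad\text{on 3-forms}\,.
\end{equation}
Add $(p-3)/4$ times the dilaton equation to the Einstein equation for $(p+1)A+f$. Together with the form field equations, this gives \eqref{eom1} and $\d X=\d Y_3=0$, where $W\star$ on 1-forms is replaced by $\tilde\star$ and
\begin{gather}
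F_{8-p}=W^{-2}\,\tilde\star\,\d\alpha\,,\qquad\mathcal U=\tfrac12\left(H_3\w LH_3+L^{-1}F_{6-p}\w F_{6-p}\right),\nonumber\\
X=WLH_3-\alpha F_{6-p}\,,\qquad Y_3=WL^{-1}F_{6-p}-\alpha H_3\,.
\end{gather}
The algebra of appendix \ref{app:conv} is unchanged if we take $u=H_3$, $v=L^{-1}F_{6-p}$ and the inner product $u\w Lv$.

Suppose that $\Sigma$ is diffeomorphic to a half-line times the horizon, and that assumptions 4--6 hold. In the gauge $\alpha_0=0$, the forms $X$ and $Y_3$ are then exact. In assumption 2, let the cone have dimension $9-p$, require $L$ to be comparable to $\tilde\star$, drop the conditions on $\phi$ and $C_0$, and replace the exponents $3,4,5$ by $(9-p)/2$, $7-p$, $8-p$. The function $J$ again grows more slowly than any power, and now $|J|\leq Cr\,\partial_rJ+O_*(r^{p-7})$. Hence $J\to0$ and $\mathcal P=0$. The D$p$ charge of the horizon is again $TS/2\Pin>0$.

\section{Discussion}
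\label{sec:disc}

Our results are the master equation \eqref{master} and its consequences \eqref{main} and \eqref{loc}. Without 5-brane dipole charge, a regular horizon can carry anti-brane charge only if it leaves the A-cycle uncovered, and it then sits at a strictly positive potential. A horizon that covers the A-cycle has zero potential, and its charge is fixed by \eqref{main}. This accounts for the positive charges found numerically in \cite{BBD,Buchel} in the absence of gaugino masses. The relevant charge here is the Maxwell charge. The Page charge of a threaded horizon is defined only modulo $M$ \cite{Polchinski} and has no sign.

For the known KT and KS black holes, appendix \ref{app:trace} turns \eqref{main} into a relation between the number $N$ of D3-branes at the horizon, the energy density $\mathcal E$ and the pressure $\Pi$ of the dual plasma:
\begin{equation}\label{trace}
N=\frac{3g_sM^2}{4\pi}\,\frac{TS}{\mathcal E-3\Pi}\,.
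\end{equation}
It holds at all temperatures and shows that $\mathcal E>3\Pi$ on both branches. At the deconfinement transition, where $\Pi=0$ and $\mathcal E=TS$, it gives exactly $N=3g_sM^2/4\pi$.

There are also things we have not shown. We neither exclude nor construct localised or polarised black anti-branes. The evidence for them \cite{Hartnett,ANNOV} is compatible with our results, which therefore give no argument against the meta-stable states of \cite{KPV}. For point-like branes at $T=0$, we have not ruled out the cancellation between $X_3$ and $\alpha_0F_3$. Finally, the proof uses a flat worldvolume and the absence of UV sources, so it does not cover the mass-deformed black holes of \cite{BBD}. There $\Phi_-$ is unbounded and the transformation \eqref{harrison} becomes singular.

\appendix

\section{Horizon charge and trace anomaly}
\label{app:trace}

We use the variables of \cite{ABK}, as presented in section 2 of \cite{BBD}. There $\e^f=1-x$ and $\e^{-4A}=(2x-x^2)h$. The fibre and base of $T^{1,1}$ have squared radii $h^{1/2}f_2$ and $h^{1/2}f_3$, with $f_2=a_0+a_{2,0}\,x+\ldots$ and $f_3\to a_0$ as $x\to0$. In string units, $F_3$ has amplitude $P=9M/2$. The amplitude of $F_5$ at the horizon is $K_h=27\pi N$. Equation (2.18) of \cite{BBD} states
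\begin{equation}\label{EP}
\frac{\mathcal E}{TS}=\frac34+\frac37\frac{a_{2,0}}{a_0}\,,\qquad\frac{\Pi}{TS}=\frac14-\frac37\frac{a_{2,0}}{a_0}\,.
\end{equation}

Let $z=-f$. The radii in the metric $\tilde g$ are given by $b_1^2=f_2/\sqrt{2\sinh z}$ and $b_2^2=f_3/\sqrt{2\sinh z}$. Combining the angular Einstein equations with \eqref{eom1} removes $F_5$ and gives
\begin{align}
\tilde\nabla^2\log b_1&=\frac{4b_1^2}{b_2^4}-\frac W4\left(\e^{\phi}|F_3|^2_{\tilde g}-\e^{-\phi}|H_3|^2_{\tilde g}\right)=\frac{4b_1^2}{b_2^4}-\frac{\alpha}{W}\,\frac{\Pin\e^{\phi}P^2}{b_1^2b_2^4}\,,\\
\tilde\nabla^2\log b_2&=\frac6{b_2^2}-\frac{2b_1^2}{b_2^4}\,.
\end{align}
We used $|F_3|^2_{\tilde g}=2P^2/b_1^2b_2^4$, $X_3=0$ and \eqref{weyl}. The function $z$ is harmonic. Let $\sigma$ be the magnitude of its flux per unit volume of $T^{1,1}$, so that $\tilde\nabla^2=\sigma^2b_1^{-2}b_2^{-8}\partial_z^2$. Evaluating this flux at the horizon, \eqref{main} becomes $K_h=\sigma/\Pin$.

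At leading order, $b_1^4=b_2^4=\sigma/4z$. The homogeneous perturbations scale as $z^m$ with $m=-1,-\frac12,\frac32,2$, and the first two are excluded by the asymptotics. The first correction is therefore the sourced one, $b_i^4=\frac{\sigma}{4z}(1+4p_iz+\ldots)$, with no logarithm. Since $\alpha/W\to1$ and $\e^\phi\to g_s$, the two equations give
\begin{equation}
p_1+p_2=\frac{g_sP^2\Pin}{4\sigma}=\frac{g_sP^2}{4K_h}\,,\qquad p_1+7p_2=0\,.
\end{equation}
Hence
\begin{equation}
\frac{a_{2,0}}{a_0}=2p_1=\frac{7}{12}\frac{g_sP^2}{K_h}\,,\qquad\frac{\mathcal E-3\Pi}{TS}=\frac{g_sP^2}{K_h}\,,
\end{equation}
which is \eqref{trace}. For the KS black holes of \cite{Buchel}, the chiral symmetry breaking fields start at order $z^{3/4}$ and enter these equations quadratically. They change neither $p_1$, $p_2$ nor the stress tensor (see appendix A.2 of \cite{Buchel}), so the result is the same.

As a check, at high temperature $\Pi\propto K_h^2T^4$ with $K_h\simeq2g_sP^2\log(T/\Lambda)$ \cite{ABY}. Thermodynamics then gives $(\mathcal E-3\Pi)/TS\simeq g_sP^2/K_h$, in agreement with the exact formula.

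\section{Conventions and useful equations}
\label{app:conv}

We use $u\w\star u=|u|^2\star1$, so that $\star^2=-1$ on 3-forms. On odd forms this star differs by a sign from that of \cite{BDJVV}. The 3-form kinetic terms obey
\begin{equation}
\e^{-\phi}|H_3|^2+\e^{\phi}|F_3-C_0H_3|^2=\e^{\psi}|\hat H_3|^2+\e^{-\psi}|F_3|^2\,.
\end{equation}
For the Ansatz \eqref{ansatz}, the type IIB matter equations are the Euler-Lagrange equations of
\begin{equation}
\mathcal L=\frac{\d\alpha\w\star\d\alpha}{2W}-\frac W2\left(\d\psi\w\star\d\psi+\e^{2\psi}\d\chi\w\star\d\chi\right)-W\mathcal U+\alpha H_3\w F_3\,.
\end{equation}
Varying $\alpha$, $B_2$, $C_2$ and $\chi$ gives the first equation in \eqref{eom1} and all of \eqref{eom2}. The worldvolume trace of the Ricci tensor is $-\nabla^2W/W$, and the corresponding Einstein equation is the second equation in \eqref{eom1}. The equation $R^t{}_t=R^x{}_x$ and, for $C_0=0$, the dilaton equation are
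\begin{equation}\label{dil}
\d(W\star\d f)=0\,,\qquad\d(W\star\d\phi)=W\mathcal U-W\e^{-\phi}H_3\w\star H_3\,.
\end{equation}

It remains to prove \eqref{cov1} and \eqref{cov2}. Let $u=\e^{\psi/2}\hat H_3$ and $v=-\e^{-\psi/2}\star F_3$. Then
\begin{gather}
H_3\w F_3=u\w\star v\,,\qquad\mathcal U=\tfrac12(u\w\star u+v\w\star v)\,,\nonumber\\
X_3=\e^{\psi/2}\star(Wu-\alpha v)\,,\qquad F_3\w\star\hat H_3=v\w u\,.
\end{gather}
In particular, $\mathcal U-H_3\w F_3=\frac12|u-v|^2\star1$. Since $1\pm k\Phi_\pm=a\pm kW$, the transformation \eqref{harrison} reads
\begin{equation}
W'=\frac W\Delta\,,\qquad\alpha'=\frac{a\alpha-kW^2}{\Delta}\,,\qquad u'=au-kWv\,,\qquad v'=av-kWu\,,
\end{equation}
with $\Delta=a^2-k^2W^2$. Substitution gives $W'u'-\alpha'v'=Wu-\alpha v$ and $v'\w u'=\Delta\,v\w u$, which is \eqref{cov2}. Next,
\begin{equation}
F_5'=\frac1{2W}\star\left[(a-kW)^2\,\d\Phi_+-(a+kW)^2\,\d\Phi_-\right]=(a^2+k^2W^2)F_5-2ka\star\d W\,.
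\end{equation}
Differentiate this using \eqref{eom1}. The terms $\d\alpha\w F_5$ cancel, and $W\d W\w F_5$ cancels $\d\alpha\w\star\d W$. What remains is
\begin{equation}
\d F_5'=(a^2+k^2W^2)\,H_3\w F_3-2kaW\mathcal U=u'\w\star v'=H_3'\w F_3'\,.
\end{equation}

\end{document}
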